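\documentclass[12pt]{amsart}
\usepackage[a4paper, left=28mm, right=28mm, top=26mm, bottom=31mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Ka}{K^{\mathrm{alg}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\title[A short proof of the tropical characterization of algebraicity]
{A short proof of the tropical characterization of algebraic subvarieties
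of toric varieties over non-archimedean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 14T05; Secondary 14G22, 14M25}
\keywords{tropical geometry, rigid analytic geometry, algebraicity}

\begin{abstract}
Mikami proved that an irreducible Zariski closed analytic subvariety of a
normal toric variety over a complete non-archimedean field is algebraic as
soon as its tropicalization consists of finitely many polyhedra.
We give a short proof of this theorem which rests on textbook properties of
affinoid algebras. It uses a single finite projection, and it obtains the
equations of the subvariety from minimal polynomials.
The method is modeled on Rudin's algebraicity criterion over the complex
numbers.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Mikami's criterion \cite{Mik18} for an analytic
subvariety of a toric variety to be algebraic. We shall prove it, in its full
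generality, by a short and elementary argument.

We begin with the notation needed to state it. Let $K$ be a field which is
complete for a non-trivial non-archimedean absolute value. Let $M$ be a
lattice, $\Sigma$ a fan in $N_\R:=\Hom_\Z(M,\R)$, and $Y_\Sigma$ the
corresponding normal toric variety over $K$. Its Berkovich analytification
$Y_\Sigma^{\an}$ is the disjoint union of the analytifications of the orbits
$O(\sigma)=\Spec K[\sigma^\perp\cap M]$, $\sigma\in\Sigma$. The
\textit{tropicalization map} is given on each orbit by
\[
\Trop\colon O(\sigma)^{\an}\to (N_\sigma)_\R:=\Hom_\Z(\sigma^\perp\cap M,\R),
\qquad x\mapsto\bigl(u\mapsto-\log|u(x)|\bigr).
\]
For an irreducible Zariski closed analytic subvariety
$X\subset Y_\Sigma^{\an}$, we write $\sigma_X$ for the unique cone such that
$X\cap O(\sigma_X)^{\an}$ is Zariski open and dense in $X$.

By a theorem of Bieri and Groves \cite[Theorem A]{BG84}, each
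$\Trop(X)\cap(N_\sigma)_\R$ is a finite union of polyhedra when $X$ is
algebraic. For analytic $X$, Gubler \cite[Theorem 1.1]{Gub07} obtained a
locally finite union. Mikami showed that finiteness forces algebraicity.

\begin{thm}[{\cite[Theorem 1.1]{Mik18}}]\label{main}
Let $X\subset Y_\Sigma^{\an}$ be an irreducible Zariski closed analytic
subvariety. If $\Trop(X)\cap(N_{\sigma_X})_\R$ is a finite union of polyhedra,
then $X=V^{\an}$ for a Zariski closed algebraic subvariety $V\subset Y_\Sigma$.
\end{thm}

Together with the theorem of Bieri and Groves, this yields his
characterization.

\begin{cor}[{\cite[Corollary 1.2]{Mik18}}]
Such an $X$ is algebraic precisely when all the sets
$\Trop(X)\cap(N_\sigma)_\R$, $\sigma\in\Sigma$, are finite unions of polyhedra.
\end{cor}

The only earlier proof of Theorem \ref{main} that we know is the original one.
It treats hypersurfaces first, using the description of their
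tropicalizations by initial forms. It then considers all sufficiently general
projections to tori of dimension $\dim X+1$, following Payne \cite{Pay09}.
Each image is shown to be the zero set of one analytic function by means of
the proper mapping theorem, Gubler's theorem, and the triviality of line
bundles on analytic tori. Finally, the inverse images of these hypersurfaces
are intersected, the dimension of the intersection is bounded, and its
algebraic and analytic irreducible components are compared.

Our proof needs none of these results. It also makes no use of dimension
theory for analytic spaces, of extension theorems, or of Chow's theorem.
By linear algebra, the hypothesis provides one map $z$ from $O(\sigma_X)$ to an
affine space such that, on $X\cap O(\sigma_X)^{\an}$, every regular function
$g$ grows at most polynomially in $z$. Cauchy's estimate then shows that the
minimal polynomial $F_g$ of $g$ has coefficients in $K[z]$, and the equations
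$F_g(z,g)=0$ define $X$ inside the orbit.

The ideas have the following sources. Over the complex numbers, Rudin
\cite{Rud68} characterized algebraic varieties by polynomial growth over a
coordinate subspace. To recover equations from a finite projection and
Liouville's theorem is the classical way to prove such a criterion; see
\cite[Sections 4 and 7]{Chi89}. Section 3 adapts this method to $K$.
Projections which are injective on each polyhedron go back to \cite{BG84}, and
they are also the starting point of the reduction in \cite{Mik18}.
Complex analogues of Theorem \ref{main} are studied by Madani, L.~Nisse, and
M.~Nisse \cite{MNN14} and by M.~Nisse \cite{Nis26}; the latter treats curves
using the finite map given by a general character, followed by Chow's theorem.
A non-archimedean Liouville theorem also appears in Oswal's work on the
definable Chow theorem \cite{Osw25}.

Section 2 lists the standard facts that we use. In Section 3, we construct
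equations for analytic subvarieties of polynomial growth in affine spaces.
In Section 4, we deduce Theorem \ref{main}. Section 5 contains two examples.

\section{Preliminaries on affinoid algebras and Berkovich spaces}

Analytic spaces are those of \cite{Ber90}. As in \cite{Mik18}, algebraic and
analytic varieties are reduced, and need not be irreducible. An analytic space
is \textit{irreducible} if it is non-empty and is not the union of two proper
Zariski closed subsets. We fix an algebraic closure $\Ka$ of $K$. For a tuple
$\zeta$ of elements of a valued field we put $|\zeta|:=\max_i|\zeta_i|$, and
for a multi-index $u$ we put $|u|:=\sum_i u_i$.

The letters $r,r'$ always denote elements of $|K^\times|$ greater than $1$.
For variables $z=(z_1,\dots,z_d)$, where $d\ge0$, we put
\[
A_r:=\Bigl\{\,\sum_u c_uz^u\in K[[z]]\ \Bigm|\ |c_u|\,r^{|u|}\to0\,\Bigr\},
\qquad D_r:=\{\,\zeta\in(\Ka)^d\mid|\zeta|\le r\,\}.
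\]
Up to rescaling $z$, the ring $A_r$ is the Tate algebra. Let $Q_r$ be its
fraction field. For $r\le r'$ we have $A_{r'}\subset A_r$ and
$Q_{r'}\subset Q_r$.

Recall that a Zariski closed subspace of an affinoid space $\M(A)$ has the form
$\M(A/I)$, and that the $\Ka$-valued points of a strictly affinoid space
$\M(A)$ are the $K$-algebra homomorphisms $A\to\Ka$. Beyond such foundations,
we use four facts.

\begin{enumerate}
\item[(F1)] The ring $A_r$ is factorial, and
$\max_u|c_u|\,r^{|u|}=\max_{\zeta\in D_r}|a(\zeta)|$ for
$a=\sum c_uz^u\in A_r$ \cite[Sections 5.2.6 and 5.1.4]{BGR84}.
\item[(F2)] An element $b$ of an affinoid algebra $B$ satisfies $b^k\to0$ if
$|b(x)|<1$ for all $x\in\M(B)$ \cite[Theorem 1.3.1]{Ber90}.
\item[(F3)] If $A\to A'$ and $A\to B$ are homomorphisms of strictly affinoid
algebras and $B$ is finite over $A$, then
$B\widehat\otimes_AA'=B\otimes_AA'$ \cite[Section 3.7.3]{BGR84}.
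\item[(F4)] Let $Z$ be a locally closed subvariety of an algebraic variety over
$K$, with Zariski closure $V$. Then $V^{\an}$ is reduced, and the closed points
of $Z$ are dense in $V^{\an}$
\cite[Propositions 2.1.15, 3.4.3, and 3.4.4]{Ber90}.
\end{enumerate}

The next two lemmas are well known; compare \cite[Corollary 2.5.13]{Ber90} and
\cite[Section 2.2]{Con99}. We include their short proofs.

\begin{lem}\label{finite}
Let $A$ be an affinoid algebra and $B=A\{y_1,\dots,y_m\}/I$. If $|y_j(x)|<1$
for all $j$ and all $x\in\M(B)$, then $B$ is a finite $A$-module.
\end{lem}

\begin{proof}
Give $B$ the residue norm. By (F2), there is an $\ell$ such that
$\|y^u\|\le1/4$ whenever $|u|\ge\ell$. Any $b\in B$ can be written as
$\sum_u a_uy^u$ with $a_u\in A$ and $\|a_u\|\le2\|b\|$. Hence
\[
b=\sum_{|u|<\ell}a_uy^u+b',\qquad \|b'\|\le\|b\|/2 .
\]
Repeat this with $b'$, and so on. The successive coefficients of each $y^u$
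tend to $0$, so their sum converges in $A$. Thus the monomials $y^u$ with
$|u|<\ell$ generate $B$.
\end{proof}

\begin{lem}\label{identity}
Let $X$ be an irreducible analytic variety. A Zariski closed subset
$W\subset X$ which contains a non-empty open subset $U$ of $X$ is equal to $X$.
\end{lem}

\begin{proof}
Let $\J$ be a coherent ideal sheaf defining $W$. Its support $\Supp\J$ is
Zariski closed, being defined by the annihilator of $\J$, and it contains
$X\setminus W$. Since $X$ is reduced, $\J|_U=0$, so $\Supp\J\ne X$. As
$X=W\cup\Supp\J$, we get $W=X$.
\end{proof}

\section{Analytic subvarieties of polynomial growth in affine spaces}

In this section, $z=(z_1,\dots,z_d)$ and $y=(y_1,\dots,y_m)$ are the
coordinates of $\A^{d+m}$, and $X\subset(\A^{d+m})^{\an}$ is a Zariski closed
analytic subvariety, possibly reducible. We assume that there are constants
$C,s>0$ such that
\begin{equation}\label{growth}
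|y(x)|\le C\max(1,|z(x)|)^s\qquad(x\in X).
\end{equation}

Put $X_r:=\{x\in X\mid|z(x)|\le r\}$, and choose $\lambda\in K$ with
$|\lambda|>Cr^s$. By \eqref{growth}, $X_r$ is the intersection of $X$ with the
polydisc $\{|z|\le r,\ |y|\le|\lambda|\}$, and $|\lambda^{-1}y|<1$ on $X_r$.
Hence $X_r=\M(B_r)$ for a quotient $B_r$ of $A_r\{\lambda^{-1}y\}$, and
\textit{$B_r$ is finite over $A_r$} by Lemma \ref{finite}. In particular, for
each $\zeta\in(\Ka)^d$ the fiber
\[
X_\zeta:=\{\,q\in X(\Ka)\mid z(q)=\zeta\,\}
\]
is a finite set. For $r\le r'$, the domain $X_r$ is the inverse image of
$\M(A_r)$ in $X_{r'}$, so (F3) gives
\begin{equation}\label{basechange}
B_r=B_{r'}\otimes_{A_{r'}}A_r .
\end{equation}

Let $E_r:=B_r\otimes_{A_r}Q_r$, a finite-dimensional $Q_r$-algebra. The
\textit{minimal polynomial} of $g\in K[z,y]$ in $E_r$ is the monic generator of
the kernel of $Q_r[t]\to E_r$, $t\mapsto g$. (It is $1$ if $E_r=0$.)

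\begin{prp}\label{minpoly}
Let $g\in K[z,y]$, and let $F_g$ be its minimal polynomial in $E_r$.
\begin{enumerate}
\item The polynomial $F_g$ lies in $A_r[t]$ and does not depend on $r$.
\item For $\zeta\in(\Ka)^d$, every root of $F_g(\zeta,t)$ in $\Ka$ equals
$g(q)$ for some $q\in X_\zeta$.
\item The polynomial $F_g$ lies in $K[z][t]$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) Since $B_r$ is finite over $A_r$, the polynomial $F_g$ divides a monic
polynomial of $A_r[t]$. As $A_r$ is factorial, $F_g\in A_r[t]$ by Gauss's
lemma. By \eqref{basechange}, we have $E_r=E_{r'}\otimes_{Q_{r'}}Q_r$ for
$r\le r'$, and an extension of the base field does not change minimal
polynomials.

(2) Let $\eta$ be a root, and take $r\ge|\zeta|$. Division by the monic
polynomial $F_g$ shows that $t\mapsto g$ embeds $A_r[t]/(F_g)$ into the image
$\overline B_r$ of $B_r$ in $E_r$. This ring extension is finite. By the
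lying-over theorem, the evaluation $A_r[t]/(F_g)\to\Ka$ at $(\zeta,\eta)$
extends to $\overline B_r$. The composite $B_r\to\overline B_r\to\Ka$ is a
point $q\in X_\zeta$ with $g(q)=\eta$.

(3) Write $F_g=t^\delta+a_1t^{\delta-1}+\dots+a_\delta$. By \eqref{growth},
there are $C',s'>0$ such that $|g|\le C'r^{s'}$ on $X_r$ for every $r$. Up to
sign, $a_i(\zeta)$ is the $i$-th elementary symmetric function of the roots of
$F_g(\zeta,t)$. So (2) gives $|a_i|\le(C'r^{s'})^i$ on $D_r$. By (F1), the
coefficients of $a_i=\sum c_uz^u$ satisfy
\[
|c_u|\le (C')^{i}\,r^{\,is'-|u|}\qquad\text{for every }r.
\]
Letting $r\to\infty$, we get $c_u=0$ for $|u|>is'$.
\end{proof}

\begin{thm}\label{equations}
Let $Z\subset\A^{d+m}$ be the algebraic subvariety whose underlying set is the
common zero set of the polynomials $F_g(z,g)\in K[z,y]$ for $g\in K[z,y]$.
\begin{enumerate}
\item Every closed point of $Z$ lies in $X$.
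\item For each $r$, there is a non-zero $a\in A_r$ such that
$\{x\in X_r\mid a(x)\ne0\}\subset Z^{\an}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For a $\Ka$-valued point $q$, let $\m_q\subset K[z,y]$ be its maximal
ideal. Let $p\in Z(\Ka)$ and $\zeta:=z(p)$. If $g\in\m_p$, then
$F_g(\zeta,0)=0$, so $g\in\m_q$ for some $q\in X_\zeta$ by Proposition
\ref{minpoly} (2). Thus $\m_p\subset\bigcup_{q\in X_\zeta}\m_q$. Since
$X_\zeta$ is finite, prime avoidance gives $\m_p=\m_q$ for some
$q\in X_\zeta$.

(2) Finitely many of the $F_g(z,g)$ suffice to define $Z$. They are zero in
$E_r=B_r\otimes_{A_r}Q_r$, so a single non-zero $a\in A_r$ annihilates all of
them in $B_r$.
\end{proof}

\section{Proof of the main theorem}

Let $X\subset Y_\Sigma^{\an}$ satisfy the hypothesis of Theorem \ref{main}.
Choose coordinates $T_1,\dots,T_n$ identifying $O(\sigma_X)$ with $\G_m^n$ and
$(N_{\sigma_X})_\R$ with $\R^n$. The set $X':=X\cap(\G_m^n)^{\an}$ is non-empty
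and open in $X$, and
\[
\Trop(X')=P_1\cup\dots\cup P_k
\]
for some non-empty polyhedra $P_j$. We put $d:=\max_j\dim P_j$, and write
$\|\cdot\|$ for the maximum norm on $\R^n$ and on $\R^d$.

\begin{lem}\label{projection}
There are a linear map $\pi\colon\R^n\to\R^d$ with integer matrix and constants
$c,s>0$ such that
\begin{enumerate}
\item $\|w\|\le c+s\|\pi(w)\|$ for all $w\in\Trop(X')$, and
\item $\pi(\Trop(X'))$ has non-empty interior in $\R^d$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $w_j\in P_j$, and let $L_j$ be the linear span of $P_j-w_j$. Since
$\dim L_j\le d$, a maximal minor of $\pi|_{L_j}$ is a non-zero polynomial in
the entries of $\pi$. Choose an integer matrix at which the product of these
$k$ polynomials is non-zero. Then $\pi$ is injective on every $L_j$, so there
is an $s>0$ with $\|w-w_j\|\le s\|\pi(w-w_j)\|$ for all $j$ and all $w\in P_j$.
This gives (1). If $\dim P_j=d$, then $\pi(P_j)$ is a $d$-dimensional
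polyhedron, which gives (2).
\end{proof}

Let $\chi_1,\dots,\chi_d$ be the monomials in $T$ whose exponents are the rows
of $\pi$. We regard $\G_m^n$ as a closed subvariety of $\A^{d+2n}$ by means of
\[
z:=(\chi_1+\chi_1^{-1},\dots,\chi_d+\chi_d^{-1}),\qquad
y:=(T_1,T_1^{-1},\dots,T_n,T_n^{-1}).
\]
Every non-zero element $\xi$ of a non-archimedean field satisfies
\begin{equation}\label{trace}
\max(1,|\xi+\xi^{-1}|)=\max(|\xi|,|\xi|^{-1}).
\end{equation}
Hence, for $x\in X'$ and $w=\Trop(x)$, we have
\begin{equation}\label{sizes}
\max(1,|z(x)|)=e^{\|\pi(w)\|},\qquad |y(x)|\le e^{\|w\|}.
\end{equation}
By Lemma \ref{projection} (1), the subvariety $X'\subset(\A^{d+2n})^{\an}$
satisfies \eqref{growth} with $C=e^c$. Let $Z$ be the algebraic variety
attached to $X'$ by Theorem \ref{equations}. Its closed points lie in $X'$, so
$Z\subset\G_m^n$.

\begin{lem}\label{open}
The space $Z^{\an}$ contains a non-empty open subset of $X'$.
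\end{lem}

\begin{proof}
By Lemma \ref{projection} (2), we can choose $r$ and a non-empty open set
$\Omega\subset\R^d$, contained in $\pi(\Trop(X'))$, with $\|v\|<\log r$ for all
$v\in\Omega$. Let $a\in A_r$ be as in Theorem \ref{equations} (2). The set
\[
U:=\{\,x\in X'\mid |z(x)|<r,\ a(x)\ne0\,\}
\]
is open in $X'$ and is contained in $Z^{\an}$. We show that it is non-empty.

Substituting $z_i=S_i+S_i^{-1}$ in $a$, we obtain a Laurent series
$\sum_{u\in\Z^d}b_uS^u$ which converges for $r^{-1}\le|S_i|\le r$. By
\eqref{trace}, the substitution maps the $\Ka$-valued points of this region
onto $D_r$. Since $a\ne0$, the series is non-zero by (F1). Countably many
affine hyperplanes cannot cover $\Omega$, so there is a $v\in\Omega$ for which
the numbers $|b_u|e^{-\langle u,v\rangle}$ with $b_u\ne0$ are pairwise
distinct. Take $x\in X'$ with $\pi(\Trop(x))=v$. Then $|z(x)|<r$ by
\eqref{sizes}. The non-zero terms of the convergent series
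$a(x)=\sum_u b_u\chi(x)^u$ have distinct absolute values, so $a(x)\ne0$.
Thus $x\in U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ be the Zariski closure of $Z$ in $Y_\Sigma$. By Lemma \ref{open}, the
Zariski closed subset $X\cap V^{\an}$ of $X$ contains a non-empty open subset
of $X$. Hence $X\subset V^{\an}$ by Lemma \ref{identity}. Conversely, the
closed points of $Z$ lie in the closed set $X$, and they are dense in $V^{\an}$
by (F4). Hence $V^{\an}\subset X$. Both spaces are reduced, so $X=V^{\an}$.
\end{proof}

\begin{rem}
The polyhedra enter only through Lemma \ref{projection}. Thus an irreducible
$X$ is algebraic whenever, for some $d$, an integer linear map
$\pi\colon\R^n\to\R^d$ has the two properties stated there.
\end{rem}

\section{Examples of non-algebraic analytic subvarieties}

We close with two examples, which show what irreducibility and the growth
condition contribute to the proof. Fix $\varpi\in K$ with $0<|\varpi|<1$.

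First, let $X\subset(\G_m^2)^{\an}$ be the union of the curve $\{T_2=1\}$ and
the points $(\varpi^k,1+\varpi)$ for $k\ge1$. It has infinitely many isolated
points, so it is not algebraic, although $\Trop(X)$ is the line
$\R\times\{0\}$. Take $\pi(w_1,w_2)=w_1$. The isolated points contribute only
$A_r$-torsion to $B_r$, so they do not affect the polynomials $F_g$, and $Z$ is
the curve $\{T_2=1\}$. Every step of Section 4 remains valid except the appeal
to Lemma \ref{identity}.

Second, let $X\subset(\A^2)^{\an}$ be the graph $y=f(z)$ of the entire function
$f(z)=\sum_{k\ge0}\varpi^{k^2}z^k$. It meets the line $y=0$ in an infinite
discrete set, so it is not algebraic. Here $B_r=A_r$ for every $r$, and the
minimal polynomial of $y$ is $t-f(z)$. Parts (1) and (2) of Proposition
\ref{minpoly} hold, but part (3) fails. Hence \eqref{growth} cannot be weakened
to the finiteness of the projection.

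\end{document}
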